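\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,natbib}
\usepackage[margin=1.3in]{geometry}

\def\la{\lambda}
\def\al{\alpha}
\newcommand{\R}{\mathbf{R}}
\newcommand{\df}[1]{\textit{\textbf{#1}}}
\newcommand{\norm}[1]{\|#1\|}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{remark}{Remark}

\begin{document}
\title{Pythagorean orthogonal additivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study functions on a real normed space that are additive on the pairs of vectors for which the theorem of Pythagoras holds. The functions take values in any abelian group, and neither they nor the norm are assumed to be regular.

We show that, in dimension at least three, every such function is an additive function of the squared norm plus an additive map. The description fails in dimension two: a generic smooth norm admits odd solutions that are not additive, and even solutions that are not functions of the norm. These results address a problem of Sikorska; Szab\'o had settled the odd solutions in dimension at least three. When orthogonality is defined through the difference of the two vectors instead of their sum, we show that in dimension at least three only inner product spaces admit nonadditive solutions.
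\end{abstract}

\maketitle

\section{Introduction}

We study {\em Pythagorean orthogonal additivity,} and determine the functions that have this property on every normed space of dimension at least three. The property asks a function to be additive on the legs of each right triangle, where a triangle is right if its sides obey the theorem of Pythagoras:
\[
\norm{x+y}^2=\norm{x}^2+\norm{y}^2 \ \Longrightarrow\ f(x+y)=f(x)+f(y).
\]
Additive maps have the property, and so does the squared norm. The question is whether there is anything essentially different.

In an inner product space the answer is classical. The usual arguments rescale one of two orthogonal vectors, or change its sign. In a general normed space either operation can destroy Pythagorean orthogonality. \citet{szabo97} proved that {\em odd} Pythagorean orthogonally additive maps are additive in dimension at least three. \citet[Problem~2.2]{sikorska} asked for the even solutions, and for the odd solutions in dimension two. The two questions were recently recalled by \citet{fangliu}.

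Our main result is that in dimension at least three every solution has the form
\[
f(x)=a(\norm{x}^2)+b(x),
\]
with $a$ and $b$ additive (Theorem~\ref{thm:main}). In particular, the even solutions are the additive functions of the squared norm. The norm may have corners and flat pieces, and the values may lie in any abelian group. Two further results accompany it.

\begin{itemize}
\item The other sign. Pythagorean orthogonality is also written, as in \citet{james}, with $\norm{x-y}$ in place of $\norm{x+y}$. This gives a different functional equation. In dimension at least three all its solutions are additive, unless the norm comes from an inner product (Theorem~\ref{thm:minus}).
\item The plane. The restriction on the dimension in Theorem~\ref{thm:main} is needed for each parity. For a generic smooth norm on $\R^2$ there are odd solutions and even solutions that do not have the form above (Theorem~\ref{thm:plane}).
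\end{itemize}

\subsection{Related literature}

Orthogonally additive functions on inner product spaces were described by \citet{sundaresan} and \citet{gudder} under regularity assumptions, and by \citet{ratz} and \citet{baronratz} without them. For Birkhoff--James orthogonality see also \citet{szabo86}, and for isosceles orthogonality see \citet{szabo93,szabo95}. \citet{sikorska} surveys the subject. The closest result to ours is the theorem of \citet{szabo97} quoted above. We do not use it, and we recover its conclusion under either sign convention.

Connectedness arguments were used on these equations by Szab\'o. Two other devices in our proof, a vector orthogonal to two given vectors and the patching of three-dimensional representations by uniqueness, appear in the Euclidean setting in \citet{ce}. Lemma~\ref{lem:pexider} is a standard extension result; see \citet{radobaker}.

Our planar construction compares transcendence degree with cardinality, in the manner of the predimensions of \citet{hrushovski}. Lemma~\ref{lem:generic} is a variant of the transcendence properties of generic smooth functions in \citet{legal}. That generic norms admit few metric coincidences is also the theme of \citet{abs}.

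\section{Model and main results}

\subsection{Model and notation}

Let $X$ be a real normed space, and $G$ an abelian group. Write $q(x)=\norm{x}^2$ and
\[
n_{\pm}(x,y)=q(x\pm y)-q(x)-q(y).
\]
We write $x\perp_+y$ when $n_+(x,y)=0$, and $x\perp_-y$ when $n_-(x,y)=0$. The two equations for $f:X\to G$ are
\begin{align}
x\perp_+y&\ \Longrightarrow\ f(x+y)=f(x)+f(y),\tag{P$_+$}\label{Pp}\\
x\perp_-y&\ \Longrightarrow\ f(x+y)=f(x)+f(y).\tag{P$_-$}\label{Pm}
\end{align}
The solutions of either equation vanish at $0$ and form a group. If $f$ is a solution, so is $x\mapsto f(\la x)$ for every real $\la$.

A map is \df{additive} if it is a homomorphism of additive groups. A subspace of $X$ is \df{Euclidean} if $q$ is a quadratic form on it. A \df{cone} is a set closed under multiplication by positive scalars. Finally, $\Delta_sf(w)=f(w+s)-f(w)$, and $\hat x=(x,q(x))\in X\times\R$.

\subsection{Main result}

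\begin{theorem}\label{thm:main}
Let $\dim X\ge3$. A function $f:X\to G$ solves \eqref{Pp} if and only if there are additive maps $a:\R\to G$ and $b:X\to G$ such that
\[
f(x)=a(\norm{x}^2)+b(x)\quad\text{for all }x\in X.
\]
The maps $a$ and $b$ are unique.
\end{theorem}

Uniqueness follows from the identities
\begin{equation}\label{eq:unique}
f(x)+f(-x)=a(2q(x)),\qquad f(x)-f(-x)=b(2x).
\end{equation}
They also give the following, without any need to divide by two in $G$.

\begin{corollary}
Let $\dim X\ge3$. The even solutions of \eqref{Pp} are the maps $a(\norm{x}^2)$ with $a$ additive. The odd solutions are the additive maps.
\end{corollary}

\subsection{The other sign: a characterization of inner product spaces}

On an inner product space the two equations coincide. On every other space the quadratic term disappears from \eqref{Pm}.

\begin{theorem}\label{thm:minus}
Let $\dim X\ge3$, and suppose that $X$ is not an inner product space. Then $f:X\to G$ solves \eqref{Pm} if and only if it is additive.
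\end{theorem}

Hence a normed space of dimension at least three is an inner product space exactly when \eqref{Pm} has a nonzero even real solution.

\subsection{The plane}

Consider the norms on $\R^2$ whose unit circle is a curve
\[
u(\theta)=e^{\varphi(\theta)}(\cos\theta,\sin\theta)
\]
of positive curvature, with $\varphi$ smooth and $\pi$-periodic. These $\varphi$ form an open subset of $C^\infty(\R/\pi\mathbf Z)$. A property is \df{generic} if it holds on a residual subset. Such a property holds, in particular, for norms arbitrarily close to the Euclidean one. By a line we mean a line through the origin.

\begin{theorem}\label{thm:plane}
For a generic norm on $\R^2$ there is a countable set $B$ of lines, including both coordinate axes, with the following property. For each line $\ell\notin B$ and each $d\in\{1,2\}$ there is a solution $f:\R^2\to\R$ of \eqref{Pp} such that
\begin{enumerate}
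\item $f(\la x)=\la^df(x)$ for all real $\la$ and all $x$;
\item $f$ vanishes on every line in $B$, but not on $\ell$.
\end{enumerate}
\end{theorem}

These solutions are nonzero, yet vanish on both axes. So for $d=1$ the solution is odd and not additive, and for $d=2$ it is even and not a function of the norm.

\begin{remark}
Theorem~\ref{thm:plane} refutes the expected description in dimension two. It does not list the solutions on each normed plane. We also leave \eqref{Pm} open in dimension two.
\end{remark}

\section{Intuition behind Theorem~\ref{thm:main}}

If the theorem is true, then the increment $\Delta_sf(w)$ depends on $w$ only through the number $t=\Delta_sq(w)$. We aim at this property first.

Split the step $s$ into $y$ and $s-y$, where
\begin{equation}\label{eq:split}
w\perp_+y\quad\text{and}\quad q(y)+q(s-y)=\Delta_sq(w).
\end{equation}
Then $q(w+s)=q(w)+q(y)+q(s-y)=q(w+y)+q(s-y)$. So the second step is also taken at a right angle, $(w+y)\perp_+(s-y)$, and
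\begin{equation}\label{eq:increment}
\Delta_sf(w)=f(y)+f(s-y).
\end{equation}
The point $w$ is absent from the right-hand side. Two points $w,w'$ with the same $t$ therefore have the same increment if a single $y$ serves for both. This imposes three equations on $y$, which explains the role of dimension three.

For an arbitrary norm we solve the three equations when $t$ is large compared with $q(s)$, and $w,w'$ point in suitably different directions. The increment then becomes a function of $(s,t)$. Taking two steps in succession shows that this function is locally additive on $X\times\R$. Its two components are $b$ and $a$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proofmain}

\subsection{Necessity}

If $x\perp_+y$, then $a(q(x+y))=a(q(x))+a(q(y))$ for every additive $a$. So each map $a\circ q+b$ solves \eqref{Pp}.

\subsection{Sufficiency}

Until the last paragraph of this section, $\dim X=3$.

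We use the Poincar\'e--Miranda theorem \citep{miranda} in the following form. Let $F_1,\dots,F_m$ be continuous on a compact box in $\R^m$. Suppose that each $F_i$ is positive on one, and negative on the other, of the two faces where the $i$th coordinate is extreme. Then the $F_i$ have a common zero. The hypothesis survives small uniform perturbations of the $F_i$.

The function $q$ is convex. A subgradient $p$ of $q$ at $w$ has dual norm $2\norm{w}$ and satisfies $p(w)=2q(w)$. Moreover, $\la p$ is a subgradient at $\la w$ for every real $\la$. Call $w\ne0$ \df{smooth} if $q$ is differentiable at $w$, and denote the derivative by $p_w$. Smooth points are dense. At a smooth point, homogeneity gives
\begin{equation}\label{eq:first}
\frac{q(\la w+v)-q(\la w)}{\la}\longrightarrow p_w(v)\qquad(\la\to\pm\infty),
\end{equation}
uniformly for bounded $v$.

Fix any smooth unit vector $z$, and put
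\[
H=\ker p_z,\qquad W=\{h+\tau z: h\in H,\ |\tau|<\norm{h}/10\}.
\]
Then $W$ is an open, path connected cone, and $W=-W$.

Let $u=h+\tau z$ and $u'=h+\tau'z$, where $h\in H$ is a unit vector and $|\tau|,|\tau'|\le1/10$. Their norms lie in $[0.9,1.1]$, and $\norm{u-u'}\le0.2$. For $0<r\le\mu$, the triangle inequality gives $\norm{\mu u+ru'}\ge\norm{\mu u}+0.7r$ and $\norm{\mu u-ru'}\le\norm{\mu u}-0.7r$. Since $1.26r\mu>1.21r^2$, it follows that
\begin{equation}\label{eq:sign}
n_+(\mu u,ru')>0>n_+(\mu u,-ru').
\end{equation}

\begin{lemma}\label{lem:ball}
There is an open ball $N\subseteq W$, with radius $1/100$ and center of norm one, that contains smooth points $w_0,w_1$ whose derivatives $p_0,p_1$ are linearly independent. Both derivatives are positive on $N$.
\end{lemma}

\begin{proof}
Center $N$ at an extreme point $v$ of the unit ball of $H$. A point $h+\tau z$ of $N$ has $|\tau|<0.01$ and $\norm h>0.98$, so $N\subseteq W$. For smooth $w\in N$ and any $s\in N$, we have $p_w(s)\ge2q(w)-2\norm{w}\norm{s-w}>0$.

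Suppose that all these $p_w$ were proportional. Then $p_w/(2\norm w)$ would be a single functional. By density it would agree with the norm on $N$. So $v$ would be the midpoint of a segment in the unit circle of $H$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:pexider}
Let $U,U'$ be open balls of equal radius in a normed space $E$. If a $G$-valued function satisfies $\Phi(e+e')=\Phi(e)+\Phi(e')$ on $U\times U'$, then there is an additive $A:E\to G$ such that $\Phi-A$ is constant on $U$.
\end{lemma}

\begin{proof}
Let $e_0,e_1$ be the centers, $e_2=e_0+e_1$, and $A_i(x)=\Phi(e_i+x)-\Phi(e_i)$. Then $A_2(x+y)=A_0(x)+A_1(y)$ for $x,y\in U-e_0$. Taking $x=0$ or $y=0$ shows that the three functions agree on $U-e_0$. So $A_0(x+y)=A_0(x)+A_0(y)$ whenever $x,y,x+y$ lie in that ball. Define $A(x)=kA_0(x/k)$ for large integers $k$. This does not depend on $k$, is additive, and extends $A_0$.
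\end{proof}

From here on, $f$ is a solution of \eqref{Pp}.

\begin{proposition}\label{prop:increment}
There is $M\ge1$, independent of $f$, with the following property. If $t>Mq(s)$, $w\in W$, $w'\in\R z$, and $\Delta_sq(w)=\Delta_sq(w')=t$, then $\Delta_sf(w)=\Delta_sf(w')$.
\end{proposition}

\begin{proof}
Because \eqref{eq:split} implies \eqref{eq:increment}, it is enough to find a common zero $y$ of
\[
n_+(w,y),\qquad q(y)+q(s-y)-t,\qquad n_+(w',y).
\]
This problem is invariant under scaling, so suppose that $t=2$. Then $q(s)<2/M$ and $2\le2\norm{w}\norm{s}+q(s)$, and the same holds for $w'$. As $M\to\infty$, therefore, $\norm s\to0$ and $\norm w,\norm{w'}\to\infty$, uniformly in the data.

Write $w=\mu(h+\tau_0z)$, with $h$ a unit vector of $H$, $\mu>0$, and $|\tau_0|<1/10$. Write $w'=\la z$. Let $\gamma$ be a path from $-h$ to $h$ in the unit circle of $H$, and consider
\[
y=r(\gamma(\al)+\tau z),\qquad(\al,r,\tau)\in[0,1]\times[\tfrac12,2]\times[-\tfrac1{10},\tfrac1{10}].
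\]
For large $M$ we have $\mu\ge2$. By \eqref{eq:sign}, the first function is then negative at $\al=0$ and positive at $\al=1$. The second is negative at $r=1/2$, where $\norm y\le0.55$, and positive at $r=2$, where $\norm y\ge1.8$. By \eqref{eq:first}, the third function divided by $\la$ is uniformly close to $p_z(y)=2r\tau$. So it has opposite signs at $\tau=\pm1/10$. The Poincar\'e--Miranda theorem gives $y$.
\end{proof}

Consider the open set
\[
\Omega=\{(s,t)\in X\times\R: p_z(s)\ne0,\ t>Mq(s)\}.
\]
For $(s,t)\in\Omega$, the function $\la\mapsto\Delta_sq(\la z)$ takes every real value, by \eqref{eq:first}. Choose $\la$ at which the value is $t$, and put $\Phi(s,t)=\Delta_sf(\la z)$. Proposition~\ref{prop:increment} says that
\begin{equation}\label{eq:Phi}
f(x)-f(w)=\Phi(\hat x-\hat w)\quad\text{whenever }w\in W\text{ and }\hat x-\hat w\in\Omega.
\end{equation}

\begin{proposition}\label{prop:cauchy}
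There is an open ball $U\subseteq\Omega$, independent of $f$, on which $\Phi$ is a constant plus an additive map $X\times\R\to G$.
\end{proposition}

\begin{proof}
Take $N,w_0,w_1$ from Lemma~\ref{lem:ball}. The ratio $p_1/p_0$ is not constant on $N$, so there are $s,s'\in N$ and $\kappa>0$ with
\[
p_0(s')<\kappa p_0(s),\qquad p_1(s')>\kappa p_1(s).
\]
After a perturbation, $p_z$ is nonzero at $s$, $s'$, and $s+s'$.

Let $w=\la((1-\al)w_0+\al w_1)$ for $(\la,\al)\in[\la_1,\la_2]\times[0,1]$. Both $w$ and $w+s$ are positive multiples of points of $N$, so they lie in $W$. Consider
\[
F_1=\Delta_sq(w)-t,\qquad F_2=t\,\Delta_{s'}q(w+s)-t'\,\Delta_sq(w),
\]
where $t>0$ and $t'=\kappa t$. By \eqref{eq:first}, choose $\la_1>0$ so that $F_2/t$ is negative at $\al=0$ and positive at $\al=1$ for all $\la\ge\la_1$. Next choose $t$ so large that $F_1<0$ at $\la=\la_1$, and that $e=(s,t)$, $e'=(s',t')$, and $e+e'$ lie in $\Omega$. Finally, since $\norm{w+s}\ge\norm w+0.9$, choose $\la_2$ so that $F_1>0$ at $\la=\la_2$.

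These conditions persist, on the same box, when $e$ and $e'$ vary independently in small balls $U,U'$ of equal radius. For each such pair there is thus a $w$ with $w,w+s\in W$, $\Delta_sq(w)=t$, and $\Delta_{s'}q(w+s)=t'$. By \eqref{eq:Phi},
\[
\Phi(e+e')=\Delta_sf(w)+\Delta_{s'}f(w+s)=\Phi(e)+\Phi(e').
\]
Now apply Lemma~\ref{lem:pexider}.
\end{proof}

\begin{proposition}\label{prop:onW}
There is an additive $A:X\times\R\to G$ such that $f(x)-A(\hat x)$ is constant on $W$.
\end{proposition}

\begin{proof}
Say that a solution is \df{standard} near $w$ if it has the form $A(\hat x)+c$, with $A$ additive, on a neighborhood of $w$.

Fix $w\in W$ and a subgradient $p$ of $q$ at $w$. Choose $(s,t)\in U$ with $p(s)\ne0$. The function $\la\mapsto\Delta_sq(\la w)$ equals $q(s)<t$ at $0$, and is at least $\la p(s)$. So it equals $t$ at some $\la\ne0$. Put $v=\la w+s$. For $x$ near $\la w$ we have $x\in W$ and $\hat v-\hat x\in U$, so that $f(x)=f(v)-\Phi(\hat v-\hat x)$. By Proposition~\ref{prop:cauchy}, $f$ is standard near $\la w$. The number $\la$ does not depend on $f$. Applying the conclusion to the solution $x\mapsto f(x/\la)$ shows that $f$ is standard near $w$.

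The local map $A$ is unique. Indeed, suppose that $A(\hat x)$ is constant near some $w\ne0$. The second difference at the points $(1-\epsilon)w$, $w$, $(1+\epsilon)w$ gives $A(0,2\epsilon^2q(w))=0$ for all small $\epsilon$. So $A(0,\cdot)=0$. Then $A(\cdot,0)$ is constant on an open set, and it too vanishes. Hence the pair $(A,c)$ is a locally constant function of $w$. It is constant because $W$ is connected.
\end{proof}

The next lemma holds for both equations.

\begin{lemma}\label{lem:vanish}
A solution $g$ of \eqref{Pp} or \eqref{Pm} that is constant on $W$ is identically zero.
\end{lemma}

\begin{proof}
Write $n$ for the relevant $n_\pm$. Let $Y$ be the line $\ker p_0\cap\ker p_1$, with $p_0,p_1$ from Lemma~\ref{lem:ball}.

Take $y\notin Y$, say with $p_0(y)\ne0$. Let $\gamma$ be a path in $W$ from $w_0$ to $-w_0$. For large $\la$, the path $\la\gamma+y$ lies in $W$. Also, $n(\la w_0,y)$ and $n(-\la w_0,y)$ have opposite signs, by \eqref{eq:first}. So $n(w,y)=0$ for some $w$ on $\la\gamma$, and $g(y)=g(w+y)-g(w)=0$.

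Now take $y\in Y\setminus\{0\}$ and $v\notin Y$. The function $\mu\mapsto n(y/2+\mu v,\,y/2-\mu v)$ has opposite signs at $\mu=0$ and at large $\mu$. So $y$ is the sum of two orthogonal vectors outside $Y$, and again $g(y)=0$.
\end{proof}

Apply Lemma~\ref{lem:vanish} to $g(x)=f(x)-A(\hat x)$. This proves the theorem in dimension three, with $a=A(0,\cdot)$ and $b=A(\cdot,0)$.

For general $X$, we have $f=a_V\circ q+b_V$ on each three-dimensional subspace $V$. By \eqref{eq:unique}, $a_V=a_{V'}$ whenever $V\cap V'\ne\{0\}$. Any two such subspaces meet a third one nontrivially, so $a=a_V$ does not depend on $V$. Then $f-a\circ q$ is additive on every three-dimensional subspace, and hence on $X$. \qed

\section{Proof of Theorem~\ref{thm:minus}}

Additive maps solve \eqref{Pm}. For the converse, suppose first that $\dim X=3$ and that $X$ is not Euclidean. We use two classical results. By Alexandrov's theorem, a convex function on $\R^3$ has a second-order Taylor expansion at almost every point \citep[Section~6.4]{evans}. By a theorem of \citet{day}, a normed space is Euclidean if $q(u+v)+q(u-v)=4$ for all unit vectors $u,v$.

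\begin{lemma}\label{lem:section}
Every dense set of smooth points contains a point $z$ for which $\ker p_z$ is not Euclidean.
\end{lemma}

\begin{proof}
Suppose not. Let $P$ consist of the limits of sequences $p_{z_k}$, where the $z_k$ lie in the dense set and converge to a nonzero point. The parallelogram law passes to limits, so every member of $P$ has a Euclidean kernel. Every $v\ne0$ has a subgradient in $P$, and this subgradient is nonzero at $v$. So $P$ spans $X^*$. Use three independent members of $P$ as coordinates. The coordinate planes are Euclidean, so there is a quadratic form $Q$ on $X$ that equals $q$ on all three.

Suppose that $u\ne0$ lies on two distinct planes on which $q=Q$. Every subgradient of $q$ at $u$ agrees with $\nabla Q(u)$ on both planes. So $u$ is smooth and $p_u=\nabla Q(u)$. This applies, in particular, to the coordinate vectors.

We claim that $q=Q$ on $\Pi=\ker p$ for each $p\in P$. Note that $q-Q$ is a quadratic form on $\Pi$. If $\Pi$ contains no coordinate axis, the form vanishes on three distinct lines. If $\Pi$ contains, say, the first coordinate vector, the form vanishes there with its gradient, and it also vanishes on $\Pi\cap\{x_1=0\}$. In either case it is zero.

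Let $\Pi_0$ be a coordinate plane and $u\in\Pi_0\setminus\{0\}$. Take a nonzero $v\in\Pi_0$ perpendicular to $u$, and a subgradient $p\in P$ at $v$. Then $\ker p$ contains $u$ and differs from $\Pi_0$. So $u$ is smooth, and $\nabla Q(u)=p_u\in P$. Every $x\in X$ is annihilated by $\nabla Q(u)$ for some such $u$, because this is one linear condition on $u$. Hence $q=Q$ on $X$, a contradiction.
\end{proof}

By the lemma and Alexandrov's theorem, fix a smooth unit vector $z$ such that $H=\ker p_z$ is not Euclidean and, for some quadratic form $Q$,
\begin{equation}\label{eq:second}
q(\la z+v)=\la^2+\la p_z(v)+Q(v)+o(1)\qquad(\la\to\infty),
\end{equation}
uniformly for bounded $v$. Define $W$ from this $z$ as in Section~\ref{sec:proofmain}, and put $\psi=Q-q$. For $\sigma\in H\setminus\{0\}$, let
\[
m_\sigma(v)=q(v)-\tfrac14\big[q(v+\sigma)+q(v-\sigma)\big],\qquad
C_\sigma=\{v\in H:m_\sigma(v)=0\}.
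\]
For $v\ne0$, the function $\mu\mapsto q(v+\mu\sigma)+q(v-\mu\sigma)$ is convex, even, and unbounded, and equals $2q(v)$ at $0$. Taking $\mu=1/r$ shows that $r\mapsto m_\sigma(rv)$ has exactly one positive zero, where it changes from negative to positive. So $C_\sigma$ is a continuous closed curve that meets each ray of $H$ once. It contains $\sigma$.

\begin{lemma}\label{lem:thales}
There is $\sigma$ for which $\psi$ is not constant on $C_\sigma$.
\end{lemma}

\begin{proof}
Suppose not. Since $H$ is not Euclidean, $\psi$ takes a value $c\ne0$ on $H$. Let $C=\{v\in H:\psi(v)=c\}$. This set meets each ray at most once, and contains $C_\sigma$ for each $\sigma\in C$. So $C_\sigma=C$ for each $\sigma\in C$. It follows that
\[
4q(v)=q(v+\sigma)+q(v-\sigma)=4q(\sigma)\quad\text{for all }v,\sigma\in C.
\]
Thus $C$ is a circle of the norm, and the parallelogram law holds for every pair on it. By Day's theorem $H$ is Euclidean, a contradiction.
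\end{proof}

\begin{proposition}\label{prop:cone}
For each solution $f$ of \eqref{Pm} there is an additive $b$ such that $f-b$ is constant on an open cone containing $z$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:thales}, choose a path $\beta$ in some $C_\sigma$ and a number $\theta$ with $\psi(\beta(0))<2\theta<\psi(\beta(1))$. For $(\al,r,\tau)$ in the box $[0,1]\times[1-\eta,1+\eta]\times[-R,R]$, put
\[
v=r\beta(\al),\qquad y=\frac{\sigma+v}2+\frac{\tau}{\la}z,\qquad w=\la z,\qquad s=\sigma+\frac{\theta}{\la}z.
\]
By \eqref{eq:second}, as $\la\to\infty$ we have, uniformly on the box,
\begin{align*}
n_-(w,y)+n_-(w+y,s-y)&\longrightarrow\psi(v)+m_\sigma(v)-2\theta,\\
n_-(y,s-y)&\longrightarrow m_\sigma(v),\\
n_-(w,y)&\longrightarrow\psi\big((\sigma+v)/2\big)-2\tau.
\end{align*}
For small $\eta$ and large $R$, the three limits satisfy the Poincar\'e--Miranda conditions in $\al$, $r$, and $\tau$, respectively. Fix $\la$ so large that the functions on the left satisfy them too.

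With the same vectors $y$, the conditions persist for all $(w,s)$ in a neighborhood of the chosen pair. Each pair in this neighborhood thus admits a $y$ with $w\perp_-y$, $y\perp_-(s-y)$, and $(w+y)\perp_-(s-y)$. Therefore
\[
f(w+s)=f(w)+f(y)+f(s-y)=f(w)+f(s).
\]

By Lemma~\ref{lem:pexider}, there is a ball $U$ about $\la z$, independent of $f$, on which $f$ is a constant plus an additive map. Rescaling $f$ gives the same conclusion on $\mu U$ for every $\mu>0$. An additive map that is constant on an open set is zero. So these representations agree on the connected cone $\bigcup_{\mu>0}\mu U$.
\end{proof}

\begin{proposition}\label{prop:spread}
A solution $g$ of \eqref{Pm} that is constant on an open cone $C\ni z$ vanishes on $W$.
\end{proposition}

\begin{proof}
Let $S=\{h+\tau z:h\in H,\ \norm h=1,\ |\tau|\le1/10\}$. By \eqref{eq:first}, fix $\la$ so large that $\la z+S\subseteq C$, and that $n_-(\la z,\cdot)$ has opposite signs on the two edges $\tau=\pm1/10$ of $S$. Let $K$ be the compact set of zeros of $n_-(\la z,\cdot)$ in $S$.

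Take $y\in K$, and put $\chi(\mu)=q(\la z+\mu y)$. The function
\[
\mu\mapsto n_-(\la z+\mu y,y)=\chi(\mu-1)-\chi(\mu)-q(y)
\]
is nonincreasing and vanishes at $0$. A second zero would make $\chi$ affine, with slope $-q(y)\ne0$, on an interval. This is impossible because $\sqrt\chi$ is convex. So the function changes sign strictly at $0$. Consequently, for each $y'$ close to $y$ there is $w$ close to $\la z$ with $w\perp_-y'$ and $w,w+y'\in C$. Then $g(ty')=g(tw+ty')-g(tw)=0$ for all $t>0$. Thus $g$ vanishes on an open cone $O\supseteq K$.

Now let $x=h+\tau_0z\in W$ with $\norm h=1$. Choose $0<\epsilon\le1$ with $K+\epsilon x\subseteq O$. Let $\gamma$ be a path from $-h$ to $h$ in the unit circle of $H$, and consider $y=\gamma(\al)+\tau z\in S$. By \eqref{eq:sign}, $n_-(y,\epsilon x)$ is positive at $\al=0$ and negative at $\al=1$. The Poincar\'e--Miranda theorem gives $y\in K$ with $y\perp_-\epsilon x$. Hence $g(t\epsilon x)=g(ty+t\epsilon x)-g(ty)=0$ for all $t>0$.
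\end{proof}

Propositions~\ref{prop:cone} and~\ref{prop:spread}, with Lemma~\ref{lem:vanish}, prove the theorem in dimension three.

In general, $X$ contains a plane on which the parallelogram law fails. Any line lies in a three-dimensional subspace together with this plane, so $f$ is additive on every line. In particular, $f$ is odd. Let $V$ be any three-dimensional subspace. If $V$ is not Euclidean, we have shown that $f$ is additive on $V$. If $V$ is Euclidean, then $f$ is an odd solution of \eqref{Pp} on $V$, and is additive there by Theorem~\ref{thm:main}. So $f$ is additive. \qed

\section{Proof of Theorem~\ref{thm:plane}}

The proof shows that a finite derivation of ``$f=0$ on $\ell$'' would impose more algebraic relations on unit vectors than a generic norm allows.

\subsection{Generic norms}

Choose a unit vector $u_i$ on each line $i$. For a finite set $A$ of lines, let $\delta(A)$ be the transcendence degree over $\mathbf Q$ of the coordinates of $(u_i)_{i\in A}$, minus $|A|$.

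\begin{lemma}\label{lem:generic}
For a generic norm, $\delta(A)\ge0$ for all $A$, with equality for only countably many $A$.
\end{lemma}

\begin{proof}
Identify $\R^2$ with $\mathbf C$. The map $(\theta,y)\mapsto e^{2y+2\mathrm{i}\theta}$ is a diffeomorphism from $(\R/\pi\mathbf Z)\times\R$ to $\mathbf C\setminus\{0\}$, and it sends $(\theta,\varphi(\theta))$ to $u(\theta)^2$. Consider
\[
(\theta_1,\dots,\theta_k)\mapsto\big(u(\theta_1)^2,\dots,u(\theta_k)^2\big)\in\R^{2k}
\]
on tuples of distinct angles. By the multijet transversality theorem for $0$-jets \citep[Theorem~II.4.13]{gg}, this map is transverse to any given submanifold for a residual set of $\varphi$.

There are countably many real algebraic sets defined over $\mathbf Q$, and each is a finite union of submanifolds. Generically, the maps are transverse to all these submanifolds, for all $k$. The preimage of one of dimension $m$ is then empty if $m<k$, and countable if $m=k$. A point of transcendence degree $m$ lies on such an algebraic set of dimension at most $m$. Squaring does not change transcendence degree, and the lemma follows.
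\end{proof}

Fix such a norm. Let $B$ be the union of the sets $A$ with $\delta(A)=0$. It is countable and contains the axes. Let $F$ be the field generated by the coordinates of the $u_i$, $i\in B$.

The function $\delta$ is submodular and nonnegative, so the sets with $\delta=0$ are closed under finite unions. Let $A$ be finite, nonempty, and disjoint from $B$. For a large enough $A_0\subseteq B$ with $\delta(A_0)=0$, the transcendence degree of $(u_i)_{i\in A}$ over $F$ is $|A|+\delta(A\cup A_0)$. This is at least $|A|+1$.

Let $\mathcal D$ be the real vector space of derivations $D:\R\to\R$ that vanish on $F$. For any finite tuple $\xi$ of real numbers, the dimension of $\{D\xi:D\in\mathcal D\}$ is the transcendence degree of $\xi$ over $F$ \citep[Chapter~VIII, \S5]{lang}. Therefore
\begin{equation}\label{eq:schanuel}
\dim\{(Du_i)_{i\in A}:D\in\mathcal D\}\ge|A|+1.
\end{equation}

\subsection{A linear system}

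Nonzero vectors $x\perp_+y$ are linearly independent. After a common rescaling, the pair gives a relation
\begin{equation}\label{eq:triple}
a_ju_{j1}+b_ju_{j2}=u_{j3},\qquad a_j^2+b_j^2=1,\qquad a_jb_j\ne0,
\end{equation}
among three distinct lines $j1,j2,j3$. Call such a relation $j$ a \df{triple}. For a family $h$ of numbers or vectors indexed by lines, put
\begin{align*}
r_j(h)&=a_jh_{j1}+b_jh_{j2}-h_{j3},& r'_j(h)&=b_jh_{j1}-a_jh_{j2},\\
s_j(h)&=a_j^2h_{j1}+b_j^2h_{j2}-h_{j3}.
\end{align*}
Observe that, for a family of numbers,
\begin{equation}\label{eq:prop}
r_j(h)=r'_j(h)=0\ \Longrightarrow\ (h_{j1},h_{j2},h_{j3})=h_{j3}\,(a_j,b_j,1).
\end{equation}
Whenever we speak of linear relations among the forms $r_j$ or $s_j$, we restrict the forms to families that vanish on $B$.

The function $f(\la u_i)=\la^dh_i$ solves \eqref{Pp} exactly when all $r_j(h)$ vanish, if $d=1$, or all $s_j(h)$ vanish, if $d=2$. Suppose that no such $h$ vanishes on $B$ and has $h_\ell=1$. By linear algebra, the form $h\mapsto h_\ell$ is then a finite combination:
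\begin{equation}\label{eq:forced}
h_\ell=\sum_{j\in J}c_jr_j(h)\quad(d=1),\qquad
h_\ell=\sum_{j\in J}c_js_j(h)\quad(d=2).
\end{equation}
Take $J$ minimal, so that its forms are independent and all $c_j\ne0$.

Call two triples adjacent if they share a line outside $B$. Then $J$ is connected, since a component not involving $\ell$ would give a linear dependence. Moreover, $J$ involves a line of $B$. Otherwise \eqref{eq:forced} would fail for the family given outside $B$ by $h_i=1$ (if $d=2$), or by $h_i=p(u_i)$ with $p$ linear and $p(u_\ell)\ne0$ (if $d=1$).

We now attach a number to each finite set $I$ of triples. For $D\in\mathcal D$, the identity $a_j^2+b_j^2=1$ gives a number $\tau_j=\tau_j(D)$ with $Da_j=b_j\tau_j$ and $Db_j=-a_j\tau_j$. Let
\begin{itemize}
\item $L(I)$ be the set of lines outside $B$ that occur in $I$, and $v(I)=|L(I)|$;
\item $\rho(I)$ be the rank of the forms $r_j$, $j\in I$;
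\item $K(I)\subseteq\R^{L(I)}$ be their common kernel, of dimension $v(I)-\rho(I)$;
\item $\sigma(I)$ be the dimension of $\{(\tau_j(D))_{j\in I}:D\in\mathcal D\}$.
\end{itemize}
Families indexed by $L(I)$ are extended by zero to $B$. The \df{excess} of $I$ is
\[
e(I)=\sigma(I)+v(I)-2\rho(I).
\]

\begin{lemma}\label{lem:excess}
If $L(I)\ne\varnothing$, then $e(I)\ge1$. If $L(I)\cap L(I')\ne\varnothing$, then $e(I\cup I')\le e(I)+e(I')-1$.
\end{lemma}

\begin{proof}
Differentiating \eqref{eq:triple} gives
\begin{equation}\label{eq:diff}
r_j(Du)=-\tau_j\,r'_j(u),\qquad\text{where }r'_j(u)\ne0.
\end{equation}
Let $T(I)$ be the space of $w\in(\R^2)^{L(I)}$ such that, for some $D\in\mathcal D$, we have $r_j(w)=-\tau_j(D)r'_j(u)$ for all $j\in I$. It contains every family $Du$, because $Du$ vanishes on $B$. Each $w\in T(I)$ determines $(\tau_j)_{j\in I}$, and the kernel of this map is $K(I)^2$. So
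\[
\dim T(I)=\sigma(I)+2\big(v(I)-\rho(I)\big)=e(I)+v(I).
\]
The first claim now follows from \eqref{eq:schanuel}.

For the second, let $A=L(I)\cap L(I')$. Consider the map $T(I)\oplus T(I')\to(\R^2)^A$ that subtracts the two restrictions. By \eqref{eq:schanuel} its rank is at least $|A|+1$. The space $T(I\cup I')$ embeds in its kernel, and $v(I\cup I')=v(I)+v(I')-|A|$.
\end{proof}

In both cases we show that $e(J)\le0$. Since $\ell\in L(J)$, this contradicts Lemma~\ref{lem:excess}.

\subsection{The odd case}

Here $\rho(J)=|J|$. Apply $D$ to the coefficients in \eqref{eq:forced}, and evaluate at $h\in K(J)$. We obtain
\[
\sum_{j\in J}c_jr'_j(h)\,\tau_j=0.
\]
If all $r'_j(h)$ vanish, then by \eqref{eq:prop} $h$ vanishes on all or none of the lines of each triple. Since $J$ is connected and involves a line of $B$, this forces $h=0$. So the $\tau_j$ satisfy $v(J)-|J|$ independent equations. Thus $\sigma(J)\le2|J|-v(J)$, which says that $e(J)\le0$.

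\subsection{The even case}

Now the $s_j$, $j\in J$, are independent, but the $r_j$ need not be. A \df{circuit} is a minimal subset of $J$ whose forms $r_j$ are dependent.

\begin{lemma}\label{lem:circuit}
A circuit $I$ involves no line of $B$, and $e(I)\le1$.
\end{lemma}

\begin{proof}
We have $\sum_{j\in I}\omega_jr_j=0$ with all $\omega_j\ne0$, and $\rho(I)=|I|-1$. Also $L(I)\ne\varnothing$, because the $s_j$ are nonzero.

Let $\widehat K$ be the space of functions on all the lines of $I$ that is spanned by $K(I)$ and by the families $(p(u_i))$, with $p$ linear. Each $g\in\widehat K$ satisfies $r_j(g)=0$ for $j\in I$, and
\[
\sum_{j\in I}\omega_jr'_j(g)\,\tau_j=0.
\]
For $g\in K(I)$, this follows by applying $D$ to the coefficients of the dependence. For $g=(p(u_i))$, it follows from \eqref{eq:diff} and $\sum\omega_jr_j(Du)=0$.

Suppose that $g\in\widehat K$ has $r'_j(g)=0$ for all $j\in I$. By \eqref{eq:prop}, $r_j(gh)=g_{j3}\,s_j(h)$, where $gh$ is the pointwise product. Hence $\sum\omega_jg_{j3}s_j=0$. The $s_j$ are independent, so all $g_{j3}$ vanish, and $g=0$ by \eqref{eq:prop}.

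The $\tau_j$ therefore satisfy $\dim\widehat K$ independent equations. This gives
\[
e(I)\le1-\big(\dim\widehat K-\dim K(I)\big).
\]
If $I$ involved a line of $B$, then $\widehat K$ would be strictly larger than $K(I)$. We would have $e(I)\le0$, contrary to Lemma~\ref{lem:excess}.
\end{proof}

Link two circuits when they share a line, and call the union of a connected class of circuits a \df{cluster}. Distinct clusters have no line in common. Adding circuits one at a time, Lemmas~\ref{lem:excess} and~\ref{lem:circuit} show that each cluster $C$ has $e(C)\le1$. That is,
\begin{equation}\label{eq:cluster}
\sigma(C)\le1+2\rho(C)-v(C).
\end{equation}
Let $J_0$ be the set of triples of $J$ that lie in no cluster. The dependences among the $r_j$ are spanned by those of the circuits, so $\rho(J)=|J_0|+\sum_C\rho(C)$.

Let $Z\subseteq\R^{L(J)}$ be the common kernel of the $s_j$, $j\in J$. Its dimension is $v(J)-|J|$. Apply $D$ to the coefficients in \eqref{eq:forced}, and evaluate at $h\in Z$. We obtain
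\begin{equation}\label{eq:evenflow}
\sum_{j\in J}c_ja_jb_j(h_{j1}-h_{j2})\,\tau_j=0.
\end{equation}

Let $Z_0$ consist of the $h\in Z$ with $h_{j1}=h_{j2}$ for all $j\in J_0$. Such an $h$ is constant on the three lines of each $j\in J_0$. Its restriction to a cluster $C$ lies in the common kernel of the $s_j$, $j\in C$. That kernel has dimension $v(C)-|C|$, and it contains the constants because $C$ avoids $B$. If $h$ is constant on every cluster, then it is constant on every triple of $J$. It is then zero, since $J$ is connected and involves a line of $B$. Therefore
\[
\dim Z_0\le\sum_C\big(v(C)-|C|-1\big).
\]

Consider the vectors $(\tau_j(D))_{j\in J}$ that vanish on all clusters. By \eqref{eq:evenflow}, their $|J_0|$ remaining coordinates satisfy $\dim Z-\dim Z_0$ independent equations. Together with \eqref{eq:cluster}, this gives
\begin{align*}
\sigma(J)&\le\sum_C\sigma(C)+|J_0|-\big(v(J)-|J|\big)+\sum_C\big(v(C)-|C|-1\big)\\
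&\le2\sum_C\rho(C)+2|J_0|-v(J)\\
&=2\rho(J)-v(J).
\end{align*}
So $e(J)\le0$, which is the required contradiction. \qed

\end{document}
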